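\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
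\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Finitely presented groups with transcendental growth of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct finitely presented groups for which the dimension of the variety of $n$-dimensional complex characters is prescribed up to an error $O(n)$. Examples of functions that occur are $\pi n^2$, $n^2-n^{\sqrt2}$ and $n^2-n^2/\log n$. The groups have Kazhdan's property (T), and we compute the dimensions of their representation varieties to the same precision.

As a consequence, we determine the optimal constants $c$ in the bound $\dim X_n(\G)\le cn^2$ for finitely presented groups $\G$. They are exactly the non-negative left-computable real numbers, and each of them occurs as a limit of $\dim X_n(\G)/n^2$.
\end{abstract}

\noindent
2020 Mathematics Subject Classification 14M35 (primary), 20F05, 20F10, 20F69 (secondary).

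\section{Introduction}

In 1964, Weil showed that the deformations of a linear representation of a finitely generated group $\G$ are controlled by a first cohomology group \cite{Weil}. The global objects behind this are the representation variety $\Rep_n(\G)=\Hom(\G,\GL_n(\C))$ and the character variety $X_n(\G)$, whose points are the isomorphism classes of semisimple representations of dimension $n$, see \cite{LM}. Put
\[
\varkappa_\G(n):=\dim X_n(\G).
\]
I.~Rapinchuk asked which rates of growth this function can have \cite[Section 1]{Rap2}. It grows at most quadratically, and he proved that it grows at least linearly unless it vanishes identically.

Computations are available at both ends of this range.
\begin{itemize}
\item For elementary Chevalley groups of rank at least two over finitely generated commutative rings, the growth is at most linear, under a mild condition on the primes $2$ and $3$ \cite{Rap1,Rap2}.
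\item For the free group of rank $d\ge2$ one has $\varkappa_\G(n)=(d-1)n^2+1$. For a closed orientable surface of genus $g\ge2$ one has $\varkappa_\G(n)=(2g-2)n^2+2$ \cite{RBC}. For the Fuchsian groups treated in \cite{LS,LTT}, the dimension of $\Rep_n(\G)$ is asymptotic to $(1-\chi(\G))n^2$.
\end{itemize}

In the second list the leading coefficient is given by an Euler characteristic and the remainder is bounded. This raises the problem of deciding whether the leading coefficient of a finitely presented group must be rational and, more generally, which functions of quadratic growth belong to finitely presented groups. This is the part of Rapinchuk's question that we treat. It is not singled out in \cite{Rap2}, and we know of no earlier finitely presented example with an irrational coefficient.

We show that quadratic growth can be prescribed with great freedom. Let $c(n)\ge0$ be any bounded non-decreasing sequence which can be approximated in polynomial time. We construct a finitely presented group $\G$ with property (T) such that
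\begin{align*}
\dim X_n(\G)&=c(n')\,n^2+O(n),\\
\dim\Rep_n(\G)&=\bigl(1+c(n')\bigr)n^2+O(n),
\end{align*}
where $n'=4\lfloor n/4\rfloor$. This is Theorem \ref{thm:main}. The leading coefficient can therefore be transcendental, or even non-computable. Moreover, there can be a second term $-n^\alpha$ for any $\alpha\in(1,2)$ whose digits are computable in polynomial time.

Recall that a real number is \emph{left-computable} if it is the supremum of a computable sequence of rational numbers. We prove in Theorem \ref{thm:reals} that the numbers
\[
\sup_{n\ge1}\ \varkappa_\G(n)/n^2,\qquad \G\text{ finitely presented},
\]
are precisely the non-negative left-computable reals.

Our groups are Steinberg groups $\St_4(R)$. We first build a finitely presented ring $R_0$ whose finite dimensional modules are direct sums of explicit simple modules $V_w$. Here $w$ runs through words which record computations of a given Turing machine. The ring contains an idempotent $e$ whose rank on $V_w$ is the output of the machine on the input $\dim V_w$. We obtain $R$ by adjoining free variables in the corner defined by $e$. The lower bounds on the dimensions are then immediate. The main point is a matching upper bound for $H^1(\G,\End V)$, valid for every finite dimensional representation $V$, semisimple or not.

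Several ingredients have a history. Extracting a ring from a representation of an elementary group is the method of Kassabov and Sapir \cite{KS} and of Rapinchuk \cite{Rap1}, who also used it to realize a given affine variety inside a single character variety \cite[Theorem 3]{Rap2}. The unipotence argument in Section \ref{sec:jordan} is classical, compare \cite{Steinberg}, and Lemma \ref{lem:central} is a form of a known property of Steinberg Lie algebras \cite{KL}. The encoding in Section \ref{sec:words} combines Post's correspondence problem \cite{Post} with Paterson's use of integer matrices \cite{Paterson}. Realization theorems of a similar kind are known for Hilbert series \cite{Anick} and for Dehn functions \cite{SBR}.

We do not treat growth strictly between linear and quadratic, which is also asked about in \cite{Rap2}, nor the conjecture stated there for \emph{linear} Kazhdan groups.

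\section{Preliminary remarks}

Rings are associative and unital. Modules and representations are finite dimensional complex vector spaces. In a group, $[g,h]=ghg^{-1}h^{-1}$.

For a ring $R$, the Steinberg group $\St_4(R)$ has generators $x_{ij}(a)$, where $a\in R$ and $1\le i\ne j\le4$, and relations
\begin{align*}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\\
[x_{ij}(a),x_{kl}(b)]&=1 &&(j\ne k,\ i\ne l),\\
[x_{ij}(a),x_{jk}(b)]&=x_{ik}(ab) &&(i\ne k).
\end{align*}
We use three published facts about it.
\begin{enumerate}[(S1)]
\item If $R$ is a finitely presented ring, then $\St_4(R)$ is finitely presented \cite[Theorem 3]{KM}.
\item If $R$ is a finitely generated ring, then $\St_4(R)$ has property (T) \cite[Section 6]{EJ}.
\item If $R$ is finite, then $\St_4(R)$ is finite, see \cite{KS}.
\end{enumerate}

Let $\G$ be a finitely generated group. We write $\Rep_n^\irr(\G)$ and $X_n^\irr(\G)$ for the open subsets given by irreducible representations. If they are non-empty, then
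\begin{equation}\label{eq:irr}
\dim X_n^\irr(\G)=\dim\Rep_n^\irr(\G)-(n^2-1).
\end{equation}
The direct sum maps $\prod_i X_{n_i}^\irr(\G)\to X_n(\G)$ have finite fibres and their images cover $X_n(\G)$. Hence
\begin{equation}\label{eq:sum}
\varkappa_\G(n)=\max\sum_i\dim X_{n_i}^\irr(\G),
\end{equation}
where the maximum is over the partitions $n=\sum n_i$ with all $X^\irr_{n_i}(\G)$ non-empty.

\begin{lemma}\label{lem:weil}
Let $c\ge0$. Suppose that $\dim H^1(\G,\End V)\le c\,(\dim V)^2$ for all representations $V$ of dimension at most $n$. Then
\[
\varkappa_\G(n)\le cn^2\qquad\text{and}\qquad \dim\Rep_n(\G)\le(1+c)n^2.
\]
\end{lemma}
\begin{proof}
The Zariski tangent space of $\Rep_d(\G)$ at $V$ embeds in the space of cocycles $Z^1(\G,\End V)$ \cite{Weil,LM}. The coboundaries have dimension at most $d^2-1$. So $\dim\Rep_d(\G)\le d^2-1+cd^2$ for $d\le n$. Now apply \eqref{eq:irr} and \eqref{eq:sum}.
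\end{proof}

\section{Words accepted by integer matrices}\label{sec:words}

\begin{definition}
A \emph{linear automaton} consists of a finite alphabet $\cA$, a subset of \emph{marked} letters, matrices $T_a\in M_k(\Z)$ for $a\in\cA$, a vector $\xi\in\Z^k$, and an integer matrix $\Lambda$ with $k$ columns. For a word $w=a_1\cdots a_v$ we put
\[
\xi_w:=T_{a_v}\cdots T_{a_1}\xi,
\]
and we require that $\xi_w\ne\xi_{w'}$ whenever $w\ne w'$.

A non-empty word $w$ is \emph{accepted} if $\Lambda\xi_w=0$. We write $|w|$ for its length and $m(w)$ for the number of its marked letters.
\end{definition}

\begin{lemma}\label{lem:automaton}
For $v\ge1$ let $r(v)\in\{0,\dots,v\}$ be computable in time polynomial in $\log v$. Then there is a linear automaton such that
\begin{enumerate}
\item every accepted word $w$ satisfies $m(w)=r(|w|)$;
\item every sufficiently large integer is the length of an accepted word.
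\end{enumerate}
\end{lemma}
\begin{proof}
Reserve one coordinate for the constant $1$. Each of the following quantities changes by an affine rule when a letter is appended to $w$, so it can be stored in $\xi_w$:
\begin{itemize}
\item the number of letters of $w$ which lie in a given subset of $\cA$;
\item the value in base $b$ of $\varphi(w)$, where $\varphi$ is a monoid homomorphism to strings of digits;
\item the indicator vector of the state of a finite deterministic automaton which has read $w$.
\end{itemize}
If only the digits $1,\dots,b-1$ are used, the value of a string determines the string. Storing this value for $w$ itself makes $w\mapsto\xi_w$ injective. The equation $\Lambda\xi_w=0$ can now express any finite conjunction of conditions of three types: membership in a regular language, equality $\varphi(w)=\psi(w)$ for two homomorphisms to a free monoid, and equality of two stored numbers.

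Take a deterministic one-tape Turing machine which computes $r$ in polynomial time. As usual, write its configurations as words over a finite alphabet $\Delta$, so that its steps are given by finitely many rewriting rules $\alpha\to\beta$ between non-empty words. We arrange that it starts with $\langle q_0u\rangle$, where $u$ is the binary numeral of $v$, and that it enters the state $q_1$ only in its last configuration $\langle q_1u'\rangle$, where $u'$ is the numeral of $r(v)$. The brackets are letters of $\Delta$.

Let $\#$ be a new symbol and let $\epsilon$ be the empty word. The alphabet $\cA$ contains a marked and an unmarked copy of each of the following pairs, where $d\in\Delta\cup\{\#\}$:
\begin{itemize}
\item input letters $(\epsilon,d)$;
\item work letters $(d,d)$, and $(\alpha,\beta)$ for each rule;
\item output letters $(d,\epsilon)$;
\item a padding letter $(\epsilon,\epsilon)$.
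\end{itemize}
Let $\varphi$ and $\psi$ be the homomorphisms given by the first and second entries. We accept $w$ if the following conditions hold.
\begin{enumerate}[(a)]
\item It consists, in this order, of input letters spelling $\langle q_0u\rangle\#$, work letters ending with $(\#,\#)$, output letters spelling $\langle q_1u'\rangle\#$, and padding letters. Here $u,u'$ are arbitrary binary numerals.
\item $\varphi(w)=\psi(w)$.
\item The value of $u$ is $|w|$, and the value of $u'$ is $m(w)$.
\end{enumerate}
These conditions are of the three permitted types.

Suppose that they hold. Cut the work part at the letters $(\#,\#)$. Let $C_0,\dots,C_{p-1}$ be the images of the pieces under $\varphi$, and $C'_1,\dots,C'_p$ their images under $\psi$. Then $C'_{j+1}$ can be derived from $C_j$ by the rules. Condition (b) reads
\[
C_0\#\cdots\#C_{p-1}\#\langle q_1u'\rangle\#=\langle q_0u\rangle\#C'_1\#\cdots\#C'_p\#.
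\]
So $\langle q_1u'\rangle$ can be derived from $\langle q_0u\rangle$, and (c) gives $m(w)=r(|w|)$.

Conversely, the run on the input $v$ yields a word satisfying (a) and (b), of length polynomial in $\log v$. For large $v$ we pad it to length $v$ and mark any $r(v)$ of its letters.
\end{proof}

\section{The rings and their finite dimensional modules}\label{sec:rings}

From now until the end of Section \ref{sec:calc} we fix a linear automaton and an integer $M\ge1$.

\begin{definition}\label{def:rings}
The ring $R_0$ has generators $h,s,t$, $e_a$ for $a\in\cA$, and $g_1,\dots,g_k$. Write $g$ for the column vector with entries $g_i$, and put $g^+:=\sum_ae_aT_ag$. The relations are the following, with vector equations read entry by entry.
\begin{enumerate}[(R1)]
\item $hs-sh=s$, \ $ht-th=-t$, \ $sts=s$, \ $tst=t$, \ $(h-1)(1-st)=0$.
\item The $e_a$ are orthogonal idempotents with sum $1$. The elements $h$, $ts$, $e_a$, $g_i$ commute pairwise.
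\item $(g-\xi)(1-st)=0$, \ $gs=sg^+$, \ $\Lambda g^+(1-ts)=0$.
\end{enumerate}
Let $e$ be the sum of the $e_a$ over the marked letters. The ring $R$ is obtained from $R_0$ by adjoining generators $y_1,\dots,y_M$ subject only to $y_\mu=ey_\mu e$. We put
\[
\G:=\St_4(R),
\]
and we let $\G_0\le\G$ be the subgroup generated by the $x_{ij}(a)$ with $a\in R_0$.
\end{definition}

By (S1) and (S2), the group $\G$ is finitely presented and has property (T).

For an accepted word $w=a_1\cdots a_v$, let $V_w$ be the vector space with basis $b_1,\dots,b_v$. Put $b_0=b_{v+1}=0$ and define
\begin{gather*}
hb_j=jb_j,\qquad sb_j=b_{j+1},\qquad tb_j=b_{j-1},\\
e_ab_j=\delta_{a,a_j}b_j,\qquad gb_j=\xi_{a_1\cdots a_{j-1}}b_j.
\end{gather*}
Then $g^+b_j=\xi_{a_1\cdots a_j}b_j$, while $1-st$ and $1-ts$ are the coordinate projections onto $\C b_1$ and $\C b_v$. So the relations hold and $V_w$ is an $R_0$-module. It is simple, because $h$ has distinct eigenvalues and $s,t$ connect its eigenlines. Its isomorphism class determines $w$, and $e$ has rank $m(w)$ on it.

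\begin{proposition}\label{prop:modules}
Every finite dimensional $R_0$-module $U$ is a direct sum of modules $V_w$ with $w$ accepted.
\end{proposition}
\begin{proof}
The relation $ht-th=-t$ makes $t$ nilpotent on $U$. Therefore
\[
1=\sum_{j\ge0}s^j(1-st)t^j\qquad\text{on }U,
\]
and $U$ is the sum of the spaces $U_j:=s^{j-1}(1-st)U$, $j\ge1$. By (R1), $h$ acts on $U_j$ as the scalar $j$. So the $U_j$ are the eigenspaces of $h$, and they are preserved by $ts$, $e_a$ and $g_i$. Moreover $sU_j=U_{j+1}$, $tU_{j+1}\subset U_j$, $tU_1=0$, and $st$ is the identity on $U_{j+1}$.

For a word $u$ of length $j\ge1$ put $U_u:=\{x\in U_j\mid g^+x=\xi_ux\}$. We claim that
\begin{equation}\label{eq:dec}
U_j=\bigoplus_{|u|=j}U_u,\qquad\text{and}\qquad g=\xi_{u'},\ e_a=1\ \text{ on }U_{u'a}.
\end{equation}
We use induction on $j$. The space $U_j$ is a sum of joint eigenspaces of $g$ with eigenvalues $\xi_{u'}$, where $|u'|=j-1$. For $j=1$ this is the first relation in (R3). For $j>1$ it follows from $U_j=sU_{j-1}$, the relation $gs=sg^+$ and the induction hypothesis. Split each of these eigenspaces by the idempotents $e_a$. On the piece belonging to $(u',a)$, the vector $g^+$ acts as $\xi_{u'a}$. These eigenvalues are distinct, which proves \eqref{eq:dec}.

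Next, $tU_{ua}\subset U_u$ for non-empty $u$. Indeed, for $x\in U_{ua}$ we have
\[
g^+tx=g^+(ts)tx=t(sg^+)tx=tg(st)x=tgx=\xi_u\,tx.
\]

Now let $w$ be any word of length $v\ge1$ and let $0\ne x\in(1-ts)U_w$. Since $ts$ commutes with $g^+$, we have $x\in U_w$. Also $sx=0$, and the last relation in (R3) shows that $w$ is accepted. The vectors $b_j:=t^{v-j}x$, $1\le j\le v$, satisfy the formulas defining $V_w$, so they span a copy of $V_w$.

Finally, $U_j=(1-ts)U_j+tU_{j+1}$. By \eqref{eq:dec} and downward induction on $j$, these copies span $U$. A sum of simple modules is a direct sum of some of them.
\end{proof}

\section{Decomposition into a finite and a unipotent part}\label{sec:jordan}

Let $\rho\colon\G\to\GL(U)$ be any finite dimensional representation. Write
\[
\rho(x_{ij}(a))=\sigma_{ij}(a)\exp z_{ij}(a)
\]
for the multiplicative Jordan decomposition, with $\sigma_{ij}(a)$ semisimple and $z_{ij}(a)$ nilpotent. Both are polynomials in $\rho(x_{ij}(a))$.

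\begin{lemma}\label{lem:jordan}
The $\sigma_{ij}(a)$ generate a finite group, and this group commutes with all $z_{kl}(b)$. The maps $z_{ij}$ are additive and satisfy
\begin{equation}\label{eq:lie}
\begin{aligned}
[z_{ij}(a),z_{kl}(b)]&=0&&(j\ne k,\ i\ne l),\\
[z_{ij}(a),z_{jk}(b)]&=z_{ik}(ab)&&(i\ne k).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For distinct $i,j,k$ put $P=\rho(x_{ij}(a))$, $Q=\rho(x_{jk}(b))$ and $D=\rho(x_{ik}(ab))$. Then $D=[P,Q]$ commutes with $P$ and $Q$. Each generalized eigenspace of $D$ is thus invariant under $P$ and $Q$, so $D$ has determinant $1$ on it. Taking $b=1$, we see that $\sigma_{ik}(a)^N=1$ for all $i\ne k$ and all $a$, where $N=(\dim U)!$.

We denote Jordan components by the subscripts $s$ and $u$. From $PQP^{-1}=DQ$ we get
\[
PQ_sP^{-1}=D_sQ_s,\qquad PQ_uP^{-1}=D_uQ_u.
\]
The first equation shows that $P^N=P_u^N$ commutes with $Q_s$. Hence so does $\log P_u=N^{-1}\log P^N$. By symmetry, $Q_u$ commutes with $P_s$. It follows that
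\[
[P_s,Q_s]=D_s,\qquad \Ad(P_u)\log Q_u=\log Q_u+\log D_u.
\]
As $\Ad(P_u)$ fixes $\log D_u$, the operator $\ad(\log P_u)=\log\Ad(P_u)$ maps $\log Q_u$ to $\log D_u$. This is the second relation in \eqref{eq:lie}.

Commuting matrices have commuting Jordan components, and the components of their product are the products of the components. This gives the first relation in \eqref{eq:lie} and the additivity. It also completes the proof that the $\sigma_{ij}(a)$ satisfy the Steinberg relations.

So far we know that $\sigma_{ij}(a)$ commutes with $z_{kl}(b)$ whenever $(k,l)\ne(j,i)$. The remaining case follows from $z_{ji}(b)=[z_{jk}(b),z_{ki}(1)]$.

Each group $\sigma_{ij}(R)\subset\GL(U)$ is abelian of exponent dividing $N$, hence finite. Thus $I:=\{a\in R\mid\sigma_{ij}(a)=1\text{ for all }i\ne j\}$ has finite index in $R$. It is a two-sided ideal by the commutator relation. The group generated by the $\sigma_{ij}(a)$ is therefore a quotient of $\St_4(R/I)$, which is finite by (S3).
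\end{proof}

\section{The Lie algebra of a representation}\label{sec:lie}

We keep the representation $U$ and extend the maps $z_{ij}$ linearly to $R\otimes_\Z\C$. By \eqref{eq:lie}, their common kernel is a two-sided ideal. The quotient $B$ is a finite dimensional algebra. Let $B_0\subset B$ be the image of $R_0\otimes\C$. Proposition \ref{prop:modules}, applied to the regular module of $B_0$, shows that
\begin{equation}\label{eq:B0}
B_0=\prod_{w\in F}\End(V_w)
\end{equation}
for a finite set $F$ of accepted words.

Let $E_{ij}$ denote the matrix units. Let $\fg\subset\End(U)\oplus M_4(B)$ be the Lie algebra generated by the elements
\[
Z_{ij}(b):=\bigl(z_{ij}(b),\,bE_{ij}\bigr),\qquad b\in B,\ i\ne j.
\]
They again satisfy \eqref{eq:lie}. The Lie algebra $\fg$ acts on $U$ through the first projection, and we write $p\colon\fg\to M_4(B)$ for the second. Let $\fl\subset\fg$ be the subalgebra generated by the $Z_{ij}(b)$ with $b\in B_0$.

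\begin{lemma}\label{lem:central}
The kernel of $p$ is central in $\fg$, and $p$ restricts to an isomorphism
\[
\fl\ \cong\ \bigoplus_{w\in F}\fsl(V_w^4).
\]
\end{lemma}
\begin{proof}
Let $\ft$ be the span of the brackets $\tau=[Z_{ij}(a),Z_{ji}(b)]$. We have $[\tau,Z_{kl}(B)]\subset Z_{kl}(B)$. If $\{k,l\}\ne\{i,j\}$, this follows from the Jacobi identity and \eqref{eq:lie}. If $\{k,l\}=\{i,j\}$, write $Z_{kl}(c)=[Z_{kq}(c),Z_{ql}(1)]$ with a third index $q$ and apply the first case.

Consequently $\ft+\sum_{k\ne l}Z_{kl}(B)$ is stable under brackets with the generators, and so it equals $\fg$. Since $p(\ft)$ consists of diagonal matrices, $\ker p\subset\ft$. For $\tau\in\ker p$, the element $[\tau,Z_{kl}(b)]$ lies in $Z_{kl}(B)\cap\ker p=0$. So $\ker p$ is central.

By \eqref{eq:B0}, the off-diagonal matrices in $M_4(B_0)$ generate the semisimple Lie algebra $\bigoplus_w\fsl(V_w^4)$. Thus $\fl$ is a central extension of this algebra, and the extension splits by Levi's theorem. But $\fl$ is perfect by \eqref{eq:lie}, so the kernel is zero.
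\end{proof}

\begin{corollary}\label{cor:normalize}
Let $S$ be a finite dimensional representation of $\G$. Every class in $H^1(\G,S)$ contains a cocycle which vanishes on $\G_0$.
\end{corollary}
\begin{proof}
A subspace of a representation $U$ of $\G$ is $\G_0$-invariant if and only if it is invariant under $\fl$ and under the $\sigma_{ij}(a)$ with $a\in R_0$. The Lie algebra $\fl$ is semisimple, and these $\sigma_{ij}(a)$ generate a finite group commuting with it. By the theorems of Weyl and Maschke, $U$ is completely reducible under $\G_0$. Apply this to the extension $0\to S\to U\to\C\to0$ defined by the given class.
\end{proof}

\section{Cocycle estimate}

\begin{proposition}\label{prop:cocycles}
Let $V$ be a representation of $\G$ of dimension $n$. Let $\theta\ge0$ be such that
\begin{equation}\label{eq:theta}
m(w)\le\theta\,(|w|-1)\qquad\text{for all accepted words $w$ with }4|w|\le n.
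\end{equation}
Then
\[
\dim H^1(\G,\End V)\le\frac{M\theta^2}{16}\,n^2.
\]
\end{proposition}
\begin{proof}
Put $S:=\End V$, and let $Y$ be the space of cocycles $\G\to S$ which vanish on $\G_0$. It is finite dimensional, and it maps onto $H^1(\G,S)$ by Corollary \ref{cor:normalize}. We apply Sections \ref{sec:jordan} and \ref{sec:lie} to the representation
\[
U:=V\oplus S\oplus Y,\qquad \gamma\cdot(x,X,\varphi):=(\gamma x,\ \gamma X+\varphi(\gamma),\ \varphi).
\]
The subspaces $V$, $S$ and $S\oplus Y$ are invariant, and $\G$ acts trivially on $(S\oplus Y)/S$. So $\fg Y\subset S$. Since $\G_0$ fixes $Y$ pointwise, $\fl Y=0$. Finally, $\fg$ acts on $S=\End V$ by commutators with its action on $V$, because $\Ad$ preserves Jordan decompositions.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{eq:step1}
\dim H^1(\G,S)\le\sum_{\mu=1}^M\dim z_{12}(y_\mu)Y.
\end{equation}
It suffices to see that $\varphi\in Y$ is a coboundary if $z_{12}(y_\mu)\varphi=0$ for all $\mu$.

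The annihilator of $\varphi$ in $\fg$ is a Lie subalgebra which contains $\fl$ and the $Z_{12}(y_\mu)$. Taking brackets with the elements $Z_{kl}(1)$, we see that it contains all $Z_{ij}(y_\mu)$. By \eqref{eq:lie}, the $a\in R$ with $z_{ij}(a)\varphi=0$ for all $i\ne j$ form a subring. It contains $R_0$ and the $y_\mu$, so it is $R$.

Lemma \ref{lem:jordan} now shows that the $\G$-orbit of $\varphi\in U$ is finite. Its barycentre is a fixed vector of the form $(0,X,\varphi)$. Hence $\varphi(\gamma)=X-\gamma X$ for all $\gamma$, as required.

\smallskip
\emph{Step 2.} Fix $y=y_\mu$, and let $\fn\subset\fg$ be the $\fl$-submodule generated by $Z_{12}(y)$. We bound the multiplicities of its simple summands. For $w,w'\in F$ put
\[
W_{ww'}:=\begin{cases}\Hom(V_{w'}^4,V_w^4),&w\ne w',\\ \fsl(V_w^4),&w=w'.\end{cases}
\]
These are non-trivial simple $\fl$-modules. They are pairwise non-isomorphic, since the standard representation of $\fsl_d$ is not self-dual for $d\ge3$.

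We have $Z_{12}(y)=[Z_{13}(1),Z_{32}(y)]\in[\fl,\fg]$, so $\fn$ has no trivial summand. By Lemma \ref{lem:central}, $\ker p$ is a trivial module. Thus $p$ embeds $\fn$ in $M_4(B_0yB_0)$. Since $y=eye$, the $B_0$-bimodule $B_0yB_0$ is a quotient of
\[
B_0e\otimes_\C eB_0\ \cong\ \bigoplus_{w,w'\in F}\Hom(V_{w'},V_w)^{\oplus m(w)m(w')}.
\]
Pass to $4\times4$ matrices and discard the trivial $\fl$-summands. We find that $\fn$ is a direct sum of modules $W_{ww'}$, each with multiplicity at most $m(w)m(w')$.

\smallskip
\emph{Step 3.} For $\varphi\in Y$, the map $\fn\to S$, $X\mapsto X\varphi$, is $\fl$-equivariant because $\fl\varphi=0$. So $z_{12}(y)Y$ is contained in the image of $\Hom_\fl(\fn,S)$ under evaluation at $Z_{12}(y)$. If $\nu_{ww'}$ is the multiplicity of $W_{ww'}$ in $S$, we obtain
\[
\dim z_{12}(y)Y\le\sum_{w,w'\in F}m(w)m(w')\,\nu_{ww'}.
\]

Suppose that $\nu_{ww'}>0$. Then $\fsl(V_w^4)$ and $\fsl(V_{w'}^4)$ act non-trivially on $\End V$, hence on $V$. A non-trivial representation of $\fsl_d$ has dimension at least $d$. So $4|w|\le n$ and $4|w'|\le n$, and \eqref{eq:theta} gives
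\[
m(w)m(w')\le\theta^2(|w|-1)(|w'|-1)\le\frac{\theta^2}{16}\bigl(16|w||w'|-1\bigr)\le\frac{\theta^2}{16}\dim W_{ww'}.
\]
Therefore
\[
\dim z_{12}(y)Y\le\frac{\theta^2}{16}\sum_{w,w'}\nu_{ww'}\dim W_{ww'}\le\frac{\theta^2}{16}\dim S=\frac{\theta^2}{16}\,n^2.
\]
Together with \eqref{eq:step1}, this proves the proposition.
\end{proof}

\section{Explicit calculation of the dimensions}\label{sec:calc}

\begin{theorem}\label{thm:calc}
Let $\G$ be the group of Definition \ref{def:rings}, and let $n\ge1$.
\begin{enumerate}
\item If $\theta\ge0$ satisfies \eqref{eq:theta}, then
\[
\varkappa_\G(n)\le\frac{M\theta^2}{16}n^2,\qquad \dim\Rep_n(\G)\le n^2+\frac{M\theta^2}{16}n^2.
\]
\item If $w$ is an accepted word of length $\lfloor n/4\rfloor$, then
\[
\varkappa_\G(n)\ge M\,m(w)^2,\qquad \dim\Rep_n(\G)\ge n^2+M\,m(w)^2-10.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{eq:theta} for $n$ implies the same condition for all smaller dimensions. So the first part follows from Proposition \ref{prop:cocycles} and Lemma \ref{lem:weil}.

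For the second part, consider the vector space $P:=(e\End(V_w)e)^M$, of dimension $M\,m(w)^2$. Each $\eta\in P$ makes $V_w$ into an $R$-module, with $y_\mu$ acting as $\eta_\mu$. We obtain a representation
\[
\rho_\eta\colon\G\to\GL(V_w^4),\qquad x_{ij}(a)\mapsto1+aE_{ij},
\]
which depends polynomially on $\eta$. Its restriction to $\G_0$ is independent of $\eta$. The image of $\G_0$ generates the algebra $M_4(\End V_w)$, since $V_w$ is a simple $R_0$-module. Hence every $\rho_\eta$ is irreducible. Moreover, an isomorphism between $\rho_\eta$ and $\rho_{\eta'}$ must be a scalar, which forces $\eta=\eta'$.

Add a trivial summand of dimension $j:=n-4|w|\le3$. This gives an injective morphism $P\to X_n(\G)$, and so $\varkappa_\G(n)\ge\dim P$. The non-empty fibres of the conjugation map $\GL_n(\C)\times P\to\Rep_n(\G)$ are copies of the centralizer $\GL_1(\C)\times\GL_j(\C)$, whose dimension is at most $10$. This gives the last inequality.
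\end{proof}

\section{Finitely presented groups with prescribed growth}

\begin{definition}
A sequence of real numbers $c(n)$, $n\ge0$, can be \emph{approximated in polynomial time} if an algorithm computes, for $n\ge1$ and in time polynomial in $\log n$, a rational number at distance at most $1/n$ from $c(n)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $c(n)\ge0$ be a bounded non-decreasing sequence which can be approximated in polynomial time. Then there are a finitely presented group $\G$ with property \textup{(T)} and a constant $C$ such that, for all $n\ge1$ and with $n'=4\lfloor n/4\rfloor$,
\begin{gather*}
c(n')n^2-Cn\ \le\ \dim X_n(\G)\ \le\ c(n')n^2,\\
c(n')n^2-Cn\ \le\ \dim\Rep_n(\G)-n^2\ \le\ c(n')n^2.
\end{gather*}
\end{theorem}
\begin{proof}
Subtract $1/n$ from the given approximation and replace negative values by $0$. This produces, in polynomial time, rational numbers $c^-(n)\ge0$ with
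\[
c(n)-2/n\le c^-(n)\le c(n).
\]
Choose an integer $M\ge1$ with $M\ge16\sup_nc(n)$. For $v\ge1$ let $r(v)$ be the largest integer such that
\[
M\,r(v)^2\le16\,c^-(4v)\,(v-1)^2.
\]
Then $0\le r(v)\le v-1$, and $r$ is computable in polynomial time by bisection. Let $\G$ be the group of Definition \ref{def:rings} for this $M$ and for the automaton which Lemma \ref{lem:automaton} associates with $r$.

If $w$ is accepted and $4|w|\le n$, then $4|w|\le n'$, and so $c^-(4|w|)\le c(n')$. Since $m(w)=r(|w|)$, condition \eqref{eq:theta} holds with $\theta=\sqrt{16c(n')/M}$. The first part of Theorem \ref{thm:calc} gives both upper bounds.

For large $n$ there is an accepted word $w$ of length $v=n'/4$. By the maximality of $r(v)$,
\begin{align*}
M\,m(w)^2&>16\,c^-(4v)(v-1)^2-M(2r(v)+1)\\
&\ge\Bigl(c(n')-\frac2{n'}\Bigr)(n'-4)^2-2Mv\ =\ c(n')n^2-O(n).
\end{align*}
The second part of Theorem \ref{thm:calc} gives both lower bounds. The finitely many remaining $n$ are absorbed in $C$.
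\end{proof}

\begin{corollary}
Let $f(n)$ be one of the functions
\[
\pi n^2,\qquad n^2-n^\alpha,\qquad n^2-\frac{n^2}{\log n},
\]
where $\alpha\in(1,2)$ can be approximated to within $2^{-k}$ in time polynomial in $k$. Then there is a finitely presented Kazhdan group $\G$ with
\[
\dim X_n(\G)=f(n)+O(n),\qquad\dim\Rep_n(\G)=n^2+f(n)+O(n).
\]
In particular, $\dim X_n(\G)/n^2$ and $\dim\Rep_n(\G)/n^2$ can converge to transcendental numbers.
\end{corollary}
\begin{proof}
Put $c(n)=f(n)/n^2$ for $n\ge4$ and $c(n)=0$ for $n<4$. In each case Theorem \ref{thm:main} applies, and $c(n)-c(n')=O(1/n)$.
\end{proof}

\section{Real numbers as leading coefficients}

\begin{theorem}\label{thm:reals}
For a real number $c\ge0$ the following are equivalent.
\begin{enumerate}[(a)]
\item The number $c$ is left-computable.
\item There is a finitely presented group $\G$ with $\sup_n\varkappa_\G(n)/n^2=c$.
\item There is a finitely presented Kazhdan group $\G$ such that $\varkappa_\G(n)\le cn^2$ for all $n$ and
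\[
\lim_{n\to\infty}\frac{\dim X_n(\G)}{n^2}=c,\qquad\lim_{n\to\infty}\frac{\dim\Rep_n(\G)}{n^2}=1+c.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a), and take a Turing machine which lists rational numbers with supremum $c$. Let $c(n)$ be the maximum of $0$ and of the numbers listed during the first $\lfloor\log_2(n+1)\rfloor$ steps. This sequence is non-decreasing, converges to $c$, and is computable in polynomial time. Theorem \ref{thm:main} gives (c). Clearly (c) implies (b).

Assume (b). A finite presentation of $\G$ gives explicit equations with integer coefficients for $\Rep_n(\G)$. By Burnside's theorem, a representation is irreducible exactly if the words of length at most $n^2$ in the generators span $M_n(\C)$. This is an explicit open condition. By elimination theory we can decide whether $\Rep^\irr_n(\G)$ is empty and compute its dimension. Formulas \eqref{eq:irr} and \eqref{eq:sum} then show that $\varkappa_\G$ is a computable function, and (a) follows.
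\end{proof}

\begin{remark}
There are left-computable numbers which are not computable, such as $\sum_{k\in H}4^{-k}$ for the halting set $H$. So there is a single finitely presented group for which $\varkappa_\G(n)/n^2$ converges, although no algorithm approximates the limit to arbitrary prescribed accuracy.
\end{remark}

\begin{remark}
Polynomial time is more than the construction needs. Lemma \ref{lem:automaton} only requires that, for large $v$, the record of the run on the input $v$ has at most $v$ symbols. Some effectivity assumption is necessary, because $\varkappa_\G$ is computable for every finitely presented group.
\end{remark}

\begin{remark}
The monotonicity assumption in Theorem \ref{thm:main} is tied to the use of tangent spaces. For every finitely generated group we have
\[
\dim H^1\bigl(\G,\End(V^{\oplus k})\bigr)=k^2\dim H^1(\G,\End V).
\]
So the normalized upper bound given by cohomology cannot decrease when $n$ is replaced by a multiple.

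We do not know whether $\varkappa_\G(n)/n^2$ converges for every finitely presented group, nor whether a limit which exists must be left-computable. Theorem \ref{thm:reals} characterizes the suprema completely. For limits it gives the realization statement only.
\end{remark}

\end{document}
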